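\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[A short proof of the comparison theorem for bisimulations]
{A short proof of the comparison theorem for coalgebraic bisimulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bisimulation, Coalgebra, Pullback preservation}

\begin{document}

\begin{abstract}
A theorem of Staton compares four notions of bisimulation for coalgebras in a
category with finite limits and images. We give a short proof of the whole
theorem. Its one difficult implication, from kernel bisimulations to
precongruences, is reduced to a trivial case by two factorizations. The
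reduction uses no colimits, and it also works in some categories that are not
regular, such as posets and topological spaces.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A labelled transition system is a function $X\to\mathcal P(L\times X)$, and so
it is an instance of a coalgebra $X\to BX$ for an endofunctor~$B$. For a general
endofunctor there are several ways to say that a relation is a bisimulation.
Staton~\cite[Thm.~4.1]{staton} compared four of them, and gave conditions on the
functor and the category under which one implies another. In this article we
give a simpler proof of that theorem.

\subsection*{The difficult implication}
Most of the work in the original proof goes into showing that kernel
bisimulations are precongruences, when the category is regular and $B$ preserves
pullbacks along monos. In terms of elements, we are given cospans
\[
X\xrightarrow{f}Z\xleftarrow{g}Y
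\qquad\text{and}\qquad
X\xrightarrow{i}V\xleftarrow{j}Y
\]
such that $f(x)=g(y)$ implies $i(x)=j(y)$. We must show that this implication
survives the application of~$B$.

Staton~\cite[Lemma~4.3]{staton} does so by constructing a morphism to $V$ from
the intersection of the images of $f$ and~$g$. He takes the images of all four
sides of the pullback of $(f,g)$, and thereby divides it into four smaller
pullbacks. Three of these are preserved by~$B$. The fourth is a pushout, by an
exactness theorem for regular categories~\cite[Thm.~5.2]{ckp}, and it supplies
the morphism.

\subsection*{A reduction to the monic case}
There is no need to construct such a morphism. If $f$ is monic, then $B$
preserves the pullback of $(f,g)$ and the claim is immediate. To reach this
case, identify the elements of $X$ on which both $f$ and $i$ agree, and discard
those that $f$ sends outside the image of~$g$. On what remains, $f$ is
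injective, because $f(x)=f(x')=g(y)$ gives $i(x)=j(y)=i(x')$.

This argument, given in full as Lemma~\ref{lem:main}, takes two factorizations
and two preserved pullbacks. It needs no exactness theorem, and for that reason
it proves the implication under a weaker hypothesis than regularity.

\subsection*{Earlier work}
The other implications already have short proofs in~\cite{staton}. We keep the
ideas of those proofs, writing them as chains of inequalities. In particular,
the section used for powerset functors in Lemma~\ref{lem:power} is Staton's; we
include the check that it is a section.

I know of no proof of the theorem in its full generality other than the
original, but more is known over $\Set$. Hansen, Kupke and
Pacuit~\cite[Sec.~3]{hkp} study the precongruences of this article under the
name `precocongruences', and show that they include the kernel bisimulations
with surjective projections. Closest to Lemma~\ref{lem:main} is the work of
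Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite[Thm.~3.12]{ghnsw}. They call
its conclusion `monotonicity on difunctional relations', and show that a set
functor has this property exactly when it preserves the pullbacks that have an
invertible projection. They also observe that a set functor preserving pullbacks
along monos preserves every pullback with a monic projection. Over $\Set$, that
observation could replace Steps~2 and~3 of our lemma. For a textbook account of
coalgebraic bisimulation see Jacobs~\cite{jacobs}, and for a treatment in
regular categories that avoids choice see Dubut~\cite{dubut}. Our proof uses
none of these results.

\section{Bisimulation: definitions and notation}

\subsubsection*{Context}
Throughout, $\CC$ is a category with finite limits and images (see the
Appendix), $B$ is an endofunctor on~$\CC$, and $h\colon X\to BX$ and
$k\colon Y\to BY$ are coalgebras. A \emph{homomorphism} from $(X,h)$ to a
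coalgebra $(Z,z)$ is a morphism $f\colon X\to Z$ with $z\circ f=Bf\circ h$.

\subsubsection*{Relations}
For morphisms $a$ and $b$ with the same codomain, write $a\le b$ if $a$ factors
through~$b$. A \emph{relation} is a mono
$r=\pair{p,q}\colon R\rightarrowtail X\times Y$. We write $K(f,g)$ for the
pullback of a cospan $(f,g)$, regarded as a relation between the domains of $f$
and~$g$. Thus
\[
\pair{x,y}\le K(f,g)\quad\iff\quad fx=gy .
\]
A relation $r=\pair{p,q}$ determines two morphisms into $BX\times BY$,
\[
\delta_r=\pair{hp,kq}\colon R\to BX\times BY,
\qquad
\beta_r=\pair{Bp,Bq}\colon BR\to BX\times BY .
\]
We write $m_r$ for the image of $\beta_r$. It is the \emph{relation lifting}
of~$r$.

\begin{defi}
A relation $r$ is
\begin{enumerate}[(1)]
\item an \emph{AM-bisimulation}~\cite{am} if $\delta_r\le\beta_r$;
\item an \emph{HJ-bisimulation}~\cite{hj} if $\delta_r\le m_r$;
\item an \emph{AM-precongruence}~\cite{am,staton} if $\delta_r\le K(Bi,Bj)$ for
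  every cospan $(i,j)$ with $r\le K(i,j)$;
\item a \emph{kernel bisimulation} if it is a pullback $K(f,g)$ of homomorphisms
  $f\colon(X,h)\to(Z,z)$ and $g\colon(Y,k)\to(Z,z)$.
\end{enumerate}
\end{defi}

\noindent
These are the definitions of~\cite[Sec.~2]{staton}, with inequalities in place
of commuting diagrams.

\section{Properties of the functor and the category}

\noindent
If $r=K(f,g)$, then $\beta_r=K(Bf,Bg)\circ c$ for a unique \emph{comparison
morphism}~$c$, and $B$ preserves this pullback just when $c$ is invertible. We
say that $B$
\begin{itemize}
\item \emph{preserves weak pullbacks} if $c$ is a split epi for every cospan
  in~$\CC$;
\item \emph{covers pullbacks} if $c$ is a cover for every cospan in~$\CC$;
\item \emph{preserves pullbacks along monos} if $c$ is invertible for every
  cospan with a monic leg;
\item \emph{preserves relations} if $\pair{Bp,Bq}$ is monic whenever
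  $\pair{p,q}$ is.
\end{itemize}

A \emph{stable epi} is a morphism all of whose pullbacks are epis. We say that
$\CC$ \emph{has stable factorizations} if every morphism is a stable epi
followed by a mono; uniqueness is not required. A regular category has stable
factorizations, since its covers are stable epis.

\section{Comparing the notions of bisimulation}

\noindent
The following is Staton's theorem, with a weaker hypothesis allowed in item~(6).

\begin{thm}\label{thm:main}
Let $\CC$ have finite limits and images, let $B$ be an endofunctor on~$\CC$, and
let $r$ be a relation between two $B$-coalgebras.
\begin{enumerate}[\upshape(1)]
\item If $r$ is an AM-bisimulation, then it is an HJ-bisimulation.
\item If $r$ is an HJ-bisimulation, then it is an AM-precongruence.
\item If $r$ is an AM-precongruence and $\CC$ has pushouts, then $r\le r'$ for
  some $r'$ that is both a kernel bisimulation and an AM-precongruence.
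\item If $r$ is a kernel bisimulation and $B$ preserves weak pullbacks, then $r$
  is an AM-bisimulation.
\item If $r$ is a kernel bisimulation and $B$ covers pullbacks, then $r$ is an
  HJ-bisimulation.
\item Let $\CC$ be regular, or merely have stable factorizations. If $r$ is a
  kernel bisimulation and $B$ preserves pullbacks along monos, then $r$ is an
  AM-precongruence.
\item If $r$ is an HJ-bisimulation, then it is an AM-bisimulation in each of
  these cases:
  \begin{enumerate}[\upshape(i)]
  \item all epis in $\CC$ split;
  \item $B$ preserves relations;
  \item $\CC$ is regular and $B\cong PB'$, where $B'$ preserves relations and
    $P$ is the $\Sm$-powerset functor for a class $\Sm$ of open maps that
    contains the monos;
  \item $\CC$ is a topos and $B\cong PB'$, where $B'$ is any endofunctor and $P$
    is the covariant powerobject functor.
  \end{enumerate}
\end{enumerate}
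\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $r=\pair{p,q}$. We use two observations, valid for every relation:
\begin{align}
r\le K(i,j)\ &\implies\ m_r\le K(Bi,Bj)
  &&\text{for any cospan $(i,j)$;}\label{eq:functor}\\
r\le K(f,g)\ &\implies\ \delta_r\le K(Bf,Bg)
  &&\text{for homomorphisms $f,g$ into $(Z,z)$.}\label{eq:hom}
\end{align}
For the first, applying $B$ to $ip=jq$ gives $\beta_r\le K(Bi,Bj)$, and $m_r$ is
the least mono above $\beta_r$. The second is the calculation
$Bf\circ hp=zfp=zgq=Bg\circ kq$.

Item~(1) holds because $\delta_r\le\beta_r\le m_r$.

Item~(2) holds because $r\le K(i,j)$ gives $\delta_r\le m_r\le K(Bi,Bj)$,
by~\eqref{eq:functor}.

For item~(3), let $X\xrightarrow{f}Z\xleftarrow{g}Y$ be the pushout of $(p,q)$,
and put $r'=K(f,g)$, so that $r\le r'$. As $r$ is an AM-precongruence,
$Bf\circ hp=Bg\circ kq$. The pushout therefore gives $z\colon Z\to BZ$ with
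$zf=Bf\circ h$ and $zg=Bg\circ k$, and $r'$ is a kernel bisimulation. If
$r'\le K(i,j)$ then $ip=jq$, so $(i,j)=(tf,tg)$ for some~$t$. Hence
$\delta_{r'}\le K(Bf,Bg)\le K(Bi,Bj)$, using~\eqref{eq:hom}.

For items (4)--(6), let $r=K(f,g)$ with $f$ and $g$ homomorphisms.
By~\eqref{eq:hom},
\[
\delta_r\le K(Bf,Bg).
\]
In item~(4), a section of the comparison morphism gives $K(Bf,Bg)\le\beta_r$.
In item~(5), the comparison morphism is a cover that factors through the mono
witnessing $m_r\le K(Bf,Bg)$. That mono is thus invertible, and
$K(Bf,Bg)\le m_r$. In item~(6), the inequality we need is the following one.

\begin{lem}\label{lem:main}
Let $\CC$ have stable factorizations, and let $B$ preserve pullbacks along
monos. For all cospans $X\xrightarrow{f}Z\xleftarrow{g}Y$ and
$X\xrightarrow{i}V\xleftarrow{j}Y$,
\[
K(f,g)\le K(i,j)\quad\implies\quad K(Bf,Bg)\le K(Bi,Bj).
\]
\end{lem}

\begin{proof}
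Suppose that $K(f,g)\le K(i,j)$ and $Bf\circ u=Bg\circ v$. We must show that
$Bi\circ u=Bj\circ v$. We modify the data twice, keeping both hypotheses and
leaving both sides of the desired equation unchanged.

\smallskip\noindent
\emph{Step 1: we may assume that $\pair{f,i}$ is monic.}
Factor it as a stable epi $d$ followed by a mono $\pair{f',i'}$. Write
$K(f,g)=\pair{p,q}$ and $K(f',g)=\pair{p',q'}$. Since $f=f'd$, the morphism $d'$
with $p'd'=dp$ and $q'd'=q$ is a pullback of~$d$, and so it is epi. From
$i'p'd'=ip=jq=jq'd'$ we get $K(f',g)\le K(i',j)$. Replace $(f,i,u)$ by
$(f',i',Bd\circ u)$.

\smallskip\noindent
\emph{Step 2: we may also assume that $g$ is a stable epi.}
Factor it as a stable epi $g_0$ followed by a mono~$n$, and pull $n$ back
along~$f$:
\[
\xymatrix{
 & X_0\ar[r]^{n_0}\ar[d]_{f_0} & X\ar[d]^{f}\\
 Y\ar[r]_{g_0} & Z_0\ar[r]_{n} & Z
}
\]
As $B$ preserves this pullback, there is $u_0$ with $Bn_0\circ u_0=u$ and
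$Bf_0\circ u_0=Bg_0\circ v$. If $f_0x=g_0y$ then $fn_0x=gy$, so $in_0x=jy$.
Moreover $\pair{f_0,in_0}$ is monic, since its composite with $n\times 1$ is the
mono $\pair{f,i}n_0$. Replace $(f,g,i,u)$ by $(f_0,g_0,in_0,u_0)$.

\smallskip\noindent
\emph{Step 3: now $f$ is monic.}
Suppose that $fx=fx'$. Pulling $g$ back along this morphism gives an epi $e$ and
a morphism $y$ with $fxe=gy=fx'e$. Then $ixe=jy=ix'e$, so $ix=ix'$. Since
$\pair{f,i}$ is monic, $x=x'$.

\smallskip
Hence $B$ preserves the pullback $K(f,g)=\pair{p,q}$, and there is $t$ with
$Bp\circ t=u$ and $Bq\circ t=v$. We conclude that
$Bi\circ u=B(ip)\circ t=B(jq)\circ t=Bj\circ v$.
\end{proof}

For item~(7), it is enough to show that $m_r\le\beta_r$. In case~(i), this holds
because the cover in the image factorization of $\beta_r$ is epi, and so splits.
In case~(ii), it holds because $\beta_r$ is monic. In cases (iii) and~(iv) we
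may assume that $B=PB'$, since the inequality is invariant under natural
isomorphism. In case~(iv), take $\Sm$ to be the class of all morphisms. Then
$\pair{B'p,B'q}$ lies in $\Sm$ in both cases (in case~(iii) it is monic), and
the next lemma applies to it.

\begin{lem}\label{lem:power}
Let $\CC$ be regular, with a class $\Sm$ of open maps and an $\Sm$-powerset
functor~$P$. If $\pair{a_1,a_2}\colon A\to A_1\times A_2$ lies in~$\Sm$, then
the image $m$ of $\beta=\pair{Pa_1,Pa_2}$ satisfies $m\le\beta$.
\end{lem}

\begin{proof}
We identify morphisms into a powerset with the relations that they classify, as
in the Appendix. Write $\beta=me$, with $e$ a cover and
$m=\pair{U_1,U_2}\colon I\to PA_1\times PA_2$. Put
\[
s=(1\times a_1)^{-1}U_1\ \cap\ (1\times a_2)^{-1}U_2\ \subseteq\ I\times A .
\]
Its projection to $I$ is the composite $s\to U_1\times_I U_2\to U_1\to I$, in
which the first morphism is a pullback of $\pair{a_1,a_2}$ and the second is a
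pullback of $U_2\to I$. So the projection lies in~$\Sm$, and $s$ is a morphism
$I\to PA$.

By construction, $Pa_l\circ s\subseteq U_l$ for $l=1,2$. Also $U_l\circ e=Pa_l$
is the image of $\ni_A$ under $1\times a_l$. Hence
$s\circ e=\bigcap_l(1\times a_l)^{-1}(U_l\circ e)$ contains $\ni_A$, which is
the relation classified by~$1_{PA}$. Therefore
\[
U_l\circ e\ =\ Pa_l\ \subseteq\ Pa_l\circ s\circ e\ \subseteq\ U_l\circ e .
\]
Cancelling the epi $e$ gives $Pa_l\circ s=U_l$, that is, $\beta s=m$.
\end{proof}

All seven items of Theorem~\ref{thm:main} are now established.

\subsection{A note about regularity}
The two examples below are not needed for the proof. They explain the hypothesis
on $\CC$ in item~(6).

\subsubsection*{Stable factorizations are more general}
The categories of posets and of topological spaces are not regular, but their
surjections are stable epis, so item~(6) applies to them. Here the morphism
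constructed in the original proof need not exist.

For instance, let $Z$ be the poset with $0<a<1$ and $0<b<1$, where $a$ and $b$
are incomparable. Let $X=Y$ be the disjoint union of two two-element chains. Let
$f$ map these chains onto $\{0,a\}$ and $\{a,1\}$, and let $g$ map them onto
$\{0,b\}$ and $\{b,1\}$. The images of $f$ and $g$ intersect in the chain
$W=\{0<1\}$, while $K(f,g)=\pair{p,q}$ consists of two incomparable points, with
$p=q$. Let $i=j\colon X\to W$ be constantly $1$ on the first chain and
constantly $0$ on the second. Then $ip=jq$, but a map $w\colon W\to W$ with
$wfp=ip$ would exchange $0$ and~$1$, and so would not be monotone.

\subsubsection*{Finite limits and images are not enough}
Let $\CC$ be the category of small categories. Let $BX$ be the discrete category
whose objects are the subcategories of~$X$, and let $Bf(S)$ be the subcategory
generated by $f(S)$. For a subcategory $Z_0$ of the codomain of~$f$, we have
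$Bf(S)\subseteq Z_0$ just when $S\subseteq f^{-1}Z_0$. So $B$ preserves
pullbacks along monos.

Let $X=Y$ be the category $\bullet\to\bullet$, let $Z$ be the group of order
three, and let $f$ and $g$ pick out its two generators. Give each of $X$, $Y$
and $Z$ the coalgebra structure that is constant at the whole category. Then $f$
and $g$ are homomorphisms, and their pullback $r=\pair{p,q}$ is discrete on four
objects. Thus $r\le K(f,j)$, where $j\colon Y\to Z$ is the trivial functor. But
$Bf\circ hp$ is constant at~$Z$, whereas $Bj\circ kq$ is constant at the trivial
subgroup. So the kernel bisimulation $r$ is not an AM-precongruence.

\appendix
\section{Background from categorical logic}

\subsection{Images and regular categories}
The \emph{image} of a morphism $a$ is the least mono $m$ with $a\le m$. A
\emph{cover} is a morphism that factors through no proper subobject of its
codomain. If $m$ is the image of $a$ and $a=me$, then $e$ is a cover. In the
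presence of finite limits a cover $e$ is epi: if $xe=ye$, then $e$ factors
through the equalizer of $x$ and~$y$, which must be invertible.

A \emph{regular} category is one with finite limits and images in which
pullbacks of covers are covers. In such a category, images commute with
pullback. Every topos is regular~\cite[Part~A]{elephant}.

\subsection{Open maps and powersets}
These notions are due to Joyal and Moerdijk~\cite{jm}; we use the form given
in~\cite[App.~A]{staton}. A class $\Sm$ of morphisms in a regular category is a
class of \emph{open maps} if
\begin{itemize}
\item it contains the identities and is closed under composition and pullback;
\item $a\in\Sm$ whenever the pullback of $a$ along some cover lies in~$\Sm$;
\item $a\in\Sm$ whenever $ae\in\Sm$ for some cover~$e$.
\end{itemize}
An \emph{$\Sm$-relation} from $I$ to $A$ is a subobject of $I\times A$ whose
projection to $I$ lies in~$\Sm$. An \emph{$\Sm$-powerset} of $A$ is an object
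$PA$ with an $\Sm$-relation ${\ni_A}\subseteq PA\times A$ such that
$U\mapsto(U\times 1)^{-1}(\ni_A)$ is a bijection from morphisms $I\to PA$ to
$\Sm$-relations from $I$ to~$A$, for every~$I$. We identify the two sides of
this bijection.

When every object has an $\Sm$-powerset, $P$ is a functor: for $a\colon A\to A'$,
the morphism $Pa$ is the image of $\ni_A$ under $1\times a$. For
$U\colon I\to PA$ and $x\colon J\to I$ it follows that
\[
U\circ x=(x\times 1)^{-1}U,
\qquad
Pa\circ U=\text{the image of $U$ under $1\times a$},
\]
the latter because images commute with pullback. Both operations preserve
inclusions. In a topos, with $\Sm$ the class of all morphisms, $P$ is the
covariant powerobject functor.

\end{document}
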